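\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\LDS}{\operatorname{LDS}}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\jout}{\operatorname{out}}
\newcommand{\jin}{\operatorname{in}}
\newcommand{\ExtendMax}{\textnormal{\textsc{ExtendMax}}}
\newcommand{\FPCSP}{\textnormal{\textsc{FPCSP}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\slot}{{?}}
\newcommand{\hd}{\mathtt a}

\title{Insert-Maximum Extension in Permutation Classes\\ Has No Complexity Dichotomy}
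\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $B$ of forbidden permutation patterns. The \emph{insert-maximum extension problem} asks whether $k$ new maxima can be inserted into a given permutation without creating a pattern from $B$. Bodirsky and Elsheikh introduced it as a pruning test for enumerating permutation classes. They proved that it is NP-complete for a set of $55$ patterns and asked whether it is always in P or NP-complete.

We determine all complexities that this problem can have. Up to polynomial-time Turing equivalence, they are exactly those of the \emph{prefix problems} of NP, which ask whether a given initial part of a witness can be completed. Hence there is no dichotomy unless $\mathrm P=\mathrm{NP}$, and both graph isomorphism and integer factorization are equivalent to extension problems. All these complexities arise by adding two patterns to one fixed finite set. We also show that tractability is undecidable unless $\mathrm P=\mathrm{NP}$.

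Finally, we prove that three patterns suffice for NP-completeness, whereas two always give a problem in P. The same construction makes Hanika's forbidden permutation constraint satisfaction problem NP-complete for a single pattern.
\end{abstract}

\section{Introduction}

A permutation \emph{contains} a pattern when some of its entries stand in the same relative order as the entries of that pattern. Otherwise it \emph{avoids} the pattern. For instance, $35142$ contains $231$, as the entries $3,5,1$ show, and it avoids $123$. The permutations that avoid all members of a set $B$ form the class $\Av(B)$.

Removing the maximum from a member of $\Av(B)$ gives another member. This organizes the class into the \emph{insert-maximum tree}, and a natural way to list the class is to traverse this tree. The traversal can lose much time in subtrees that end before the desired length. Bodirsky and Elsheikh~\cite{BE} therefore introduced the decision problem $\ExtendMax_B$: given a permutation $\rho$ and a number $k$, does $\rho$ have a descendant $k$ levels further down? They proved that these descendants can be listed with polynomial delay if and only if $\ExtendMax_B$ is in P~\cite[Proposition~2.1]{BE}.

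They call a maximal finite subtree a \emph{pocket}. They show that $\ExtendMax_B$ is in P if pockets have polynomial size, and that it is NP-complete for a particular set of $55$ patterns. They then ask whether $\ExtendMax_B$ is in P or NP-complete for every finite $B$~\cite[Section~8]{BE}. We answer this question by describing all the complexities that occur.

\subsection{Results}

A \emph{witness relation} is a polynomial-time decidable set $R$ of pairs of binary words, together with a polynomial $q$ such that $|y|=q(|x|)$ for all $(x,y)\in R$. Its \emph{prefix problem} is
\[
 \Pref(R)=\{(x,u): u\text{ is a prefix of some }y\text{ with }(x,y)\in R\}.
\]
All reductions in this paper run in polynomial time.

\begin{theorem}\label{thm:main}
There is a finite set $B_0$ of permutations such that the following hold.
\begin{enumerate}
\item For every witness relation $R$ there are two permutations $\gamma_1,\gamma_2$ such that $\Pref(R)$ is many-one equivalent to $\ExtendMax_B$ for $B=B_0\cup\{\gamma_1,\gamma_2\}$.
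\item For every finite set $B$ of permutations there is a witness relation $R$ such that $\ExtendMax_B$ is Turing equivalent to $\Pref(R)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nodich}
If $\mathrm P\neq\mathrm{NP}$, then there is a finite set $B$ such that $\ExtendMax_B$ is neither in $\mathrm P$ nor NP-hard, even under Turing reductions. Unconditionally, graph isomorphism and integer factorization are each Turing equivalent to $\ExtendMax_B$ for some finite $B$.
\end{corollary}

Thus there is a finitely based class whose extensions can be listed with polynomial delay if and only if integers can be factored in polynomial time. Our next result rules out an effective description of the tractable cases.

\begin{theorem}\label{thm:undec}
From a Turing machine $W$ one can compute a finite set $B$ with the following properties.
\begin{enumerate}
\item If $W$ does not halt on the empty input, then $\Av(B)$ has no pockets.
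\item If $W$ halts on the empty input, then $\ExtendMax_B$ is NP-complete, the pockets have unbounded depth, and their size is not bounded by any polynomial in the length of their root.
\end{enumerate}
Hence it is undecidable whether pockets exist, whether they have bounded depth, and whether they have polynomial size. If $\mathrm P\ne\mathrm{NP}$, it is also undecidable whether $\ExtendMax_B\in\mathrm P$.
\end{theorem}

The set $B_0$ is very large. For NP-completeness we can find the exact number of patterns that is needed. The result also applies to Hanika's problem $\FPCSP(B)$, which asks whether two given acyclic relations on a finite set extend to linear orders that induce a permutation in $\Av(B)$. The first NP-complete case of that problem was the set of $55$ patterns in~\cite{BE}.

\begin{theorem}\label{thm:three}
There is a set $B$ of three permutations such that $\ExtendMax_B$ is NP-complete. For one of its members $\beta$, the problem $\FPCSP(\{\beta\})$ is NP-complete, even if the first relation is already a linear order.
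\end{theorem}

Three is optimal unless $\mathrm P=\mathrm{NP}$. Indeed, by~\cite[Theorem~1.1]{BE}, the problem is in P unless $B$ has a pattern with its maximum at the left end, one with its maximum at the right end, and one with its maximum in the interior. (Sets containing a pattern of length at most one are trivial.)

The main difficulty in Theorem~\ref{thm:main} is the reduction \emph{from} $\ExtendMax_B$. It must handle every permutation of the class, and the class contains all fragments of all encoded computations. We arrange that a damaged encoding always has a gap that accepts arbitrarily many new maxima, so that the answer is Yes. The input may also contain part of a witness, with arbitrary pieces missing. We arrange that a missing piece either has no further effect or makes the answer easy.

\subsection{Related work}

Feder and Vardi~\cite{FV} showed that several fragments of existential second-order logic contain, up to equivalence, every problem in NP. By Ladner's theorem~\cite{Ladner}, these fragments have no dichotomy unless $\mathrm P=\mathrm{NP}$. The general plan of simulating a machine so that malformed inputs become easy comes from their work. Kun and Ne\v{s}et\v{r}il~\cite{KN} proved the analogous statement for ordering a graph while avoiding finitely many ordered subgraphs. They use fixed subgraphs to cut a linear order into colour classes, much as we cut a permutation into bands.

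Extension problems differ from these examples because they are self-reducible. Bodirsky and Guzm\'an-Pro~\cite[Section~7]{BGP} use self-reducibility to show, under a complexity assumption, that a logic for completion problems does not have the full power of NP. They also treat NP-intermediate self-reducible sets. Theorem~\ref{thm:main} shows that for insert-maximum extension, self-reducibility is the only restriction.

Garrabrant and Pak~\cite{GP} simulated automata by finitely many forbidden patterns in order to study counting sequences. From~\cite{BE} we take two devices: a choice is encoded by the gap that receives a maximum, and simple permutations with long decreasing subsequences serve as markers. The routing in Lemma~\ref{lem:vc} is also used in~\cite{BE}, where the idea is credited to Jel\'inek, Opler, and Valtr~\cite{JOV}.

\section{The insert-maximum tree and prefix problems}

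The entries of a permutation are ordered from left to right by position and from bottom to top by value. Two entries form an \emph{inversion} if the left one is higher. We write $\LDS(\pi)$ for the length of a longest decreasing subsequence of $\pi$. A permutation of length $n$ has $n+1$ \emph{gaps}, including one at each end.

A \emph{block} is a set of entries that is consecutive both in position and in value. A permutation is \emph{simple} if it has no proper block with more than one entry. The \emph{inflation} $\pi[\alpha_1,\dots,\alpha_n]$ replaces the $i$-th entry of $\pi$ by a block with pattern $\alpha_i$. The \emph{direct sum} is $\alpha\oplus\beta=12[\alpha,\beta]$.

An \emph{extension of $\rho$ of depth $k$} is a permutation in $\Av(B)$ from which $\rho$ is obtained by removing the $k$ largest entries. The problem $\ExtendMax_B$ asks whether one exists. For $\rho\in\Av(B)$, let $d_B(\rho)$ be the supremum of the depths of its extensions. Following~\cite{BE}, we call $\rho$ \emph{viable} if $d_B(\rho)=\infty$ and \emph{mortal} otherwise. The mortal permutations are exactly those that lie in a pocket.

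For fixed $B$, the problem is in NP, and the depth of a mortal permutation is at most linear in its length~\cite[Theorem~1.1]{BE}. A binary $k$ can therefore be truncated, so the unary and binary versions are equivalent. We take $k$ in unary. We allow a many-one reduction to give the answer directly; this matters only when the target problem has no Yes-instance or no No-instance.

We begin with the easy part of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Encode an instance $(\rho,k)$ by a word $x$ with $|x|\ge|\rho|+k$. Read a word $y$ of length $|x|^2$ as $|x|$ binary numbers with $|x|$ bits each. Put $(x,y)$ into $R$ if the first $k$ numbers are the gaps of $k$ successive insertions that lead from $\rho$ to a member of $\Av(B)$. Then $(\rho,k)$ is a Yes-instance exactly when $x$ with the empty prefix belongs to $\Pref(R)$.

Conversely, consider an instance $(x,u)$ of $\Pref(R)$ with $|u|\le|x|^2$. If $u$ specifies all $k$ numbers, we check it directly. Otherwise $u$ specifies $j<k$ insertions and a possibly empty part of the next number. At most $|\rho|+k$ gaps are consistent with that part. For each of them, we perform the $j+1$ insertions and ask for an extension of depth $k-j-1$.
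\end{proof}

\section{Markers and bands}

In this section we show that forbidden patterns can simulate a division of the entries into horizontal bands.

\begin{lemma}[Markers]\label{lem:markers}
For all $D\geq 3$ and $n\geq1$ there are $n$ distinct simple permutations of a common length, each with $\LDS>D$.
\end{lemma}

\begin{proof}
There are $(e^{-2}+o(1))\,m!$ simple permutations of length $m$~\cite{AAK}. A permutation with $\LDS\le D$ is a union of $D$ increasing sequences. It is determined by the induced colourings of its positions and values, so there are at most $D^{2m}$ of them.
\end{proof}

We call such permutations \emph{markers for $D$}. The next argument is the one used in the appendix of~\cite{BE}.

\begin{lemma}[Occurrences of markers]\label{lem:isolation}
Let $\sigma$ be obtained from a permutation $\pi$ with $\LDS(\pi)\le D$ by inflating some entries by markers for $D$ of a common length. Then every occurrence in $\sigma$ of one of these markers is one of the inflated blocks.
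\end{lemma}

\begin{proof}
Let $O$ be an occurrence of a marker $M$. The intersection of $O$ with an inflated block is a block of $O$. If it has at least two entries, then it is all of $O$ because $M$ is simple, and $O$ is the inflated block because the lengths agree. Otherwise $O$ meets every inflated block at most once. Then $\pi$ contains $M$, which contradicts $\LDS(M)>D$.
\end{proof}

A \emph{$t$-banded permutation} is a permutation whose entries are assigned to \emph{bands} $1,\dots,t$, so that higher bands contain higher entries. Bands may be empty. Containment of banded permutations must preserve the band of each entry. For a set $\cF$ of $t$-banded permutations we define $\Av(\cF)$, extensions, and $d_\cF$ as before, with all new maxima placed in band $t$.

Fix a marker $M$ for $2t+1$, and let the \emph{frame} $F$ be the direct sum of $t$ copies of $M$. For a $t$-banded permutation $\tau$, let $\widehat\tau$ be the ordinary permutation obtained by placing $F$ to the left of $\tau$, with band $i$ above the $i$-th copy of $M$ and below all later copies. We can recover $\tau$ from $\widehat\tau$ in polynomial time. Let $B_F$ consist of the permutations of length $|F|+1$ that contain $F$ and are not of the form $\widehat\tau$.

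\begin{lemma}[Removing the bands]\label{lem:frame}
Let $\cF$ be a finite set of $t$-banded permutations that forbids $321$ inside each band, and put $B=B_F\cup\{\widehat\varphi:\varphi\in\cF\}$.
\begin{enumerate}[label=(\roman*)]
\item $\Av(B)$ consists of the permutations avoiding $F$ and the permutations $\widehat\tau$ with $\tau\in\Av(\cF)$.
\item Every permutation avoiding $F$ is viable.
\item For $\tau\in\Av(\cF)$, the extensions of $\widehat\tau$ are the permutations $\widehat\sigma$ where $\sigma$ is an extension of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that each band of $\tau$ avoids $321$. Contracting the copies of $M$ in $\widehat\tau$ gives a permutation with $\LDS\le 2t+1$. By Lemma~\ref{lem:isolation}, the frame is then the only occurrence of $F$ in $\widehat\tau$.

(i) Every member of $B$ contains $F$, so permutations avoiding $F$ avoid $B$. Let $\tau\in\Av(\cF)$. An occurrence of a member of $B$ in $\widehat\tau$ must include the frame. It therefore has the pattern $\widehat\varphi$ for some $\varphi$ contained in $\tau$, and this pattern is not in $B$.

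Conversely, let $\rho\in\Av(B)$ contain $F$, and fix an occurrence. Together with any further entry, this occurrence induces a permutation $\widehat\varphi$ with $|\varphi|=1$, since $\rho$ avoids $B_F$. By uniqueness, the occurrence is the frame of $\widehat\varphi$. So every further entry lies to the right of the occurrence and in one of its bands. Hence $\rho=\widehat\tau$ for some $\tau$, and $\tau$ avoids $\cF$.

(ii) Since $M$ is simple and has length at least four, $F$ does not end with its maximum. So if $\rho$ avoids $F$, then so does $\rho\oplus12\cdots k$ for every $k$.

(iii) By (i), an extension of $\widehat\tau$ has the form $\widehat\sigma$ with $\sigma\in\Av(\cF)$. By uniqueness, the two permutations have the same frame. The new entries lie above it, so they are in band $t$. The converse follows from (i).
\end{proof}

\section{Computations as words}\label{sec:words}

Our machines are deterministic and have one tape, which is infinite to the right. We use two of them. The \emph{verifier} $V$ receives inputs $\hd^p x\bar y$, where $p\ge1$, the words $x$ and $y$ are binary, and $\bar y$ is $y$ written with the letters $\bar0,\bar1$. The \emph{clock} $K$ receives inputs $\hd^px\slot^\ell$, in which the witness is replaced by placeholders. The \emph{initial letters} are
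\[
 \Sigma=\{\lend,\hd,0,1,\slot,\bar0,\bar1,\square,\rend\}.
\]
A \emph{start word} is a word $\lend\, v\,\square^b\,\rend$, where $v$ is an input and $b\geq0$. We denote its length by $w+1$, so that it describes $w-1$ tape cells.

We write the usual computation table in a single line. For a machine $X$, let $\Gamma_X$ be an alphabet disjoint from $\Sigma$. It consists of copies of the tape symbols, of pairs of a tape symbol and a state, and of a wall symbol. The content of a cell is determined by the previous contents of that cell and its two neighbours. This gives a map $\delta_X\colon(\Sigma\cup\Gamma_X)^3\to\Gamma_X$. We let it treat $\rend$ as a wall, keep walls unchanged, and place the head in its start state on the cell after $\lend$. A head that moves onto a wall disappears.

The \emph{trace} of $X$ on a start word $z_1\cdots z_{w+1}$ is the infinite sequence given by
\begin{equation}\label{eq:trace}
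 z_j=\delta_X(z_{j-w-1},z_{j-w},z_{j-w+1})\qquad(j\ge w+2).
\end{equation}
After the start word, the trace splits into \emph{rows} $0,1,2,\dots$ of length $w$. As long as the head stays within the first $w-1$ cells, row $i$ is the configuration after $i$ steps followed by a wall. A letter is \emph{halting} or \emph{accepting} if it carries a state of that kind.

\begin{definition}
The triple $(V,K,p)$ is \emph{admissible} if the following hold for all $x$ and $\ell$, where $m=p+|x|+\ell$.
\begin{enumerate}[label=(\roman*)]
\item $V$ halts within $(m+2)^p$ steps on every input $\hd^px\bar y$ with $|y|=\ell$.
\item If $K$ halts on $\hd^px\slot^\ell$, then it visits at least $(m+2)^p+2$ cells.
\end{enumerate}
\end{definition}

\begin{lemma}[The clock leaves enough room]\label{lem:room}
Let $(V,K,p)$ be admissible. Suppose that the trace of $K$ on $\lend\,\hd^px\slot^\ell\square^b\,\rend$ has its first halting letter at position $N$. Then $N\ge2w+2$. Moreover, for $|y|=\ell$, the trace of $V$ on $\lend\,\hd^px\bar y\,\square^b\,\rend$ has an accepting letter at a position at most $N$ if and only if $V$ accepts $\hd^px\bar y$.
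\end{lemma}

\begin{proof}
Put $T=(m+2)^p$. The head of $K$ does not reach the wall, so $w-1\ge T+2$. The clock makes at least $T+1$ steps, so position $N$ lies in a row with number at least $T+1$. In particular $N\geq2w+2$. The verifier visits at most $T+1$ cells, and its halting letter appears in a row with number at most $T$.
\end{proof}

\begin{lemma}[Universal machines]\label{lem:universal}
There are machines $V$ and $K$ with the following property. For every witness relation $R$ there is a $p$ such that $(V,K,p)$ is admissible, $K$ halts in polynomial time on the inputs $\hd^px\slot^\ell$, and $V$ accepts $\hd^px\bar y$ exactly when $(x,y)\in R$.
\end{lemma}

\begin{proof}
The clock computes $(m+2)^p+2$ and walks over that many cells. For fixed $p$ this takes polynomial time. The verifier writes $p=2^e(2i+1)$ and simulates the $e$-th Turing machine on $(x,y)$. Choose $e$ so that this machine decides $R$ in polynomial time. Then $V$ halts within $C(m+2)^d$ steps, where $C$ and $d$ depend on $e$ but not on $i$. Choose $i$ so large that $p\ge d+\log_2C$.
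\end{proof}

\section{A forbidden set for every prefix problem}\label{sec:construction}

Fix an admissible triple $(V,K,p)$. We define a finite set $\cF$ of banded permutations. The lower bands of a mortal member of $\Av(\cF)$ will spell a trace of $K$. New maxima will write a trace of $V$ above it.

\subsection{Sites, links, and zones}

The \emph{letters} are the elements of $\Gamma=(\Sigma\setminus\{\bar0,\bar1\})\cup\Gamma_K$. The \emph{labels} are the elements of $\Lambda=\Sigma\cup\Gamma_V\cup\{\top\}$, where $\top$ is a new symbol that records acceptance. We identify $\Lambda$ with $\{0,\dots,c\}$. Define $f\colon\Lambda^4\to\Lambda$ by
\[
f(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=
\begin{cases}
\top&\text{if some $\lambda_i$ is $\top$, or $\delta_V(\lambda_1,\lambda_2,\lambda_3)$ is accepting},\\
\delta_V(\lambda_1,\lambda_2,\lambda_3)&\text{otherwise.}
\end{cases}
\]

From bottom to top, we use a \emph{bracket band}, a \emph{link band}, a \emph{jump band}, a \emph{tick band}, one \emph{letter band} for each $\gamma\in\Gamma$, and the \emph{top band}. An entry in the band of $\gamma$ is a \emph{$\gamma$-entry}. All entries outside the top band are \emph{lower entries}. In this section, ``between'' and ``inside'' always refer to positions.

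A \emph{site} consists of an inversion of the bracket band together with one letter entry, $c$ ticks, and two jump entries, all lying between the two brackets. An entry or gap between the two brackets is \emph{inside} the site. The \emph{letter} of a site is that of its letter entry. The site is \emph{initial} if its letter is in $\Sigma$, and \emph{final} if its letter is halting. We write $\jout(s)$ for the left jump entry of a site $s$ and $\jin(s)$ for the right one.

A site is \emph{occupied} if a top entry lies inside it. Its \emph{label} is then the number of its ticks to the left of that entry.

Two sites are \emph{linked}, written $s\to s'$, if $s$ lies entirely to the left of $s'$ and some inversion of the link band has one entry inside each of them. A \emph{window} is a tuple $(r_1,r_2,r_3,r_4,s)$ of sites such that
\begin{itemize}
\item $r_1\to r_2\to r_3$ and $r_4\to s$,
\item $r_2$ lies to the left of $s$, and
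\item $\jout(r_1)$ is below $\jin(s)$, while $\jout(r_2)$ is above $\jin(s)$.
\end{itemize}
We say that the window \emph{ends} at $s$. Windows will supply the three arguments in~\eqref{eq:trace}, together with the predecessor of $s$.

There are three kinds of \emph{closed zones}:
\begin{enumerate}[label=(Z\arabic*)]
\item the interval between two linked sites;
\item everything to the right of a final site;
\item everything to the left of a $\lend$-entry that has at least $p$ $\hd$-entries to its right.
\end{enumerate}
Sites, links, windows, and closed zones depend only on the lower entries.

\subsection{The forbidden set}

We impose the following \emph{shape rules}.
\begin{enumerate}[label=(S\arabic*)]
\item Every band avoids $321$. The bracket band also avoids $231$ and $312$, and the band of $\hd$ is increasing.
\item Between the two entries of an inversion of the bracket band, there are at most one letter entry, at most $c$ ticks, and at most two jump entries. None of these ticks is to the left of the letter entry.
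\item No letter entry lies in a zone (Z1) or (Z2), or to the left of a $\lend$-entry.
\item If $s\to s'$, then the letter of $s'$ belongs to the same set as the letter of $s$, or to a later one, in the list
$\{\lend\},\{\hd\},\{0,1\},\{\slot\},\{\square\},\{\rend\},\Gamma_K$.
If moreover $s$ is initial, then $s'$ is non-initial exactly when $s$ has the letter $\rend$.
\item If $r\to r'$ and $s\to s'$, then $\jout(r)$ is above $\jin(s)$ exactly when $\jout(r')$ is above $\jin(s')$. If $r$ has the letter $\lend$ and $s$ is any site, then $\jout(r)$ is above $\jin(s)$ exactly when $s$ is initial.
\item In a window $(r_1,r_2,r_3,r_4,s)$, the letter of $s$ is $\delta_K$ applied to the letters of $r_1,r_2,r_3$.
\item There are at most $p$ $\hd$-entries.
\end{enumerate}
The \emph{top rules} are the following.
\begin{enumerate}[label=(T\arabic*)]
\item No top entry lies in a closed zone.
\item No site has two top entries inside it. Two top entries that both lie inside sites do not form an inversion.
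\item The label of an occupied initial site is its letter, except that a site with the letter $\slot$ has the label $\bar0$ or $\bar1$.
\item If all sites of a window $(r_1,r_2,r_3,r_4,s)$ are occupied, then the label of $s$ is $f$ applied to the labels of $r_1,r_2,r_3,r_4$.
\item The label of an occupied final site is $\top$.
\end{enumerate}

Each rule prohibits certain sets of entries of bounded size. Whether a set is prohibited depends only on the banded permutation that it induces. For example, a violation of (T4) consists of the entries of at most five sites, three inversions of the link band, and at most five top entries. No rule demands that an entry exist.

Only (S7) and the case (Z3) of (T1) depend on $p$. Let $\cF_0$ be the finite set of banded permutations induced by violations of the other rules. Since the band of $\hd$ is increasing, each of the two exceptions needs just one more pattern:
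\begin{itemize}
\item $\varphi_1$ consists of $p+1$ increasing $\hd$-entries;
\item $\varphi_2$ consists of a top entry, followed by a $\lend$-entry, followed by $p$ increasing $\hd$-entries.
\end{itemize}
Put $\cF=\cF_0\cup\{\varphi_1,\varphi_2\}$. A banded permutation avoids $\cF$ if and only if it obeys all rules.

\subsection{Mortal permutations encode traces}

A gap is \emph{covered} if it lies inside a site or in a closed zone. A banded permutation is \emph{covered} if all of its gaps are. The rules cannot demand entries, but the next two lemmas show that mortality does.

\begin{lemma}[Uncovered permutations are viable]\label{lem:viable}
If $\tau\in\Av(\cF)$ is not covered, then $d_\cF(\tau)=\infty$.
\end{lemma}

\begin{proof}
Insert any number of increasing new maxima into the rightmost uncovered gap. They lie in no site and in no closed zone. So the only rule that can fail is that the top band avoids $321$.

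An occurrence of $321$ would use exactly one new entry, followed by an inversion of old top entries. Let $e$ be an old top entry to the right of the chosen gap. The gap immediately after $e$ lies in a site or closed zone. Since sites and zones are bounded by lower entries, $e$ lies in it as well. By (T1), $e$ is inside a site. By (T2), such entries form no inversion.
\end{proof}

\begin{lemma}[Structure of covered permutations]\label{lem:structure}
Let $\tau\in\Av(\cF)$ be covered. Then its sites occupy disjoint intervals. If $s_1,\dots,s_N$ lists them from left to right, then the following hold.
\begin{enumerate}[label=(\roman*)]
\item $s_i\to s_j$ if and only if $j=i+1$, and $s_N$ is the only final site.
\item The letters of $s_1,\dots,s_N$ form the trace of $K$ on a start word $\lend\,\hd^px\slot^\ell\square^b\,\rend$, up to and including its first halting letter.
\item If this start word has length $w+1$, then the windows are exactly the tuples
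\[
 (s_{j-w-1},\,s_{j-w},\,s_{j-w+1},\,s_{j-1},\,s_j),\qquad w+2\le j\le N.
\]
\item For every site and every label, some gap inside the site lies in no closed zone and gives that label.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), the bracket band is a direct sum of copies of $1$ and $21$. So its inversions span disjoint intervals. By (S2), each inversion belongs to at most one site.

The leftmost gap can only be covered by a zone (Z3). So there is a $\lend$-entry with at least $p$ $\hd$-entries to its right. By (S3), it is the leftmost letter entry and the only $\lend$-entry. By (S7), there are exactly $p$ $\hd$-entries.

Consider any letter entry. The gap immediately after it is not in the zone (Z3), so it lies in a site or in a zone (Z1) or (Z2). These are bounded by brackets, so the letter entry lies there too. By (S3) it is inside a site, and by (S2) it is the letter entry of that site. Thus $s_1$ is the only site with the letter $\lend$, and exactly $p$ sites have the letter $\hd$.

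The rightmost gap can only be covered by a zone (Z2), so a final site exists. By (S3), only $s_N$ can be final, and only consecutive sites can be linked. For $i<N$, the gap immediately after $s_i$ lies in no site and in no zone (Z2) or (Z3). It therefore lies between two linked sites, and these must be $s_i$ and $s_{i+1}$. This proves (i).

By (i) and (S4), the letters consist of a start word $\lend\,\hd^px\slot^\ell\square^b\,\rend$ followed by letters from $\Gamma_K$. Let $w+1$ be the length of the start word. For $i\le j$, rule (S5) gives
\[
 \jout(s_i)\text{ is above }\jin(s_j)
 \iff \jout(s_1)\text{ is above }\jin(s_{j-i+1})
 \iff j-i\le w.
\]
In a window with $r_1=s_i$ and $s=s_j$, we have $i+1<j$. The conditions on the jump entries then say that $j-i>w$ and $j-i-1\le w$, that is, $j-i=w+1$. This proves (iii). Now (S6) is the recursion~\eqref{eq:trace}, which gives (ii).

Finally, zones (Z1) and (Z2) meet no site. The zone (Z3) ends at the letter entry of $s_1$, which precedes the ticks of $s_1$. So in every site, the gap just before the first tick and the gaps just after the ticks have the property in (iv).
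\end{proof}

\subsection{The depth of a covered permutation}

Let $\tau\in\Av(\cF)$ be covered, and keep the notation of Lemma~\ref{lem:structure}. Let $h$ be the largest index of an occupied site, with $h=0$ if there is none. A \emph{completion} is a choice of labels for $s_{h+1},\dots,s_N$ that, together with the existing labels, obeys (T3)--(T5).

\begin{lemma}[Two possible depths]\label{lem:depth}
If $h=N$, then $d_\cF(\tau)=0$. If $h<N$, then $d_\cF(\tau)=N-h$ if a completion exists, and $d_\cF(\tau)=N-h-1$ otherwise.
\end{lemma}

\begin{proof}
By (T1), all top entries of an extension lie inside sites. By (T2), the new entries lie in distinct sites to the right of $s_h$. So the depth is at most $N-h$, and an extension of that depth gives a completion.

Conversely, consider a labelling of some sites to the right of $s_h$ that obeys (T3)--(T5). By Lemma~\ref{lem:structure}(iv), it is realized by inserting maxima from left to right. In particular, a completion gives an extension of depth $N-h$. We can always label $s_{h+1},\dots,s_{N-1}$ in this order. Indeed, each of these sites is either initial or the end of exactly one window, whose other sites come earlier. So at most one instance of (T3) or (T4) applies when the site is labelled, and it can be satisfied.
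\end{proof}

An unoccupied site $s_i$ with $i<h$ is a \emph{hole}. No extension can fill it.

\begin{lemma}[Existence of completions]\label{lem:completion}
Let $h<N$.
\begin{enumerate}[label=(\alph*)]
\item If a window ending at some $s_j$ with $j>h$ contains a hole, then a completion exists.
\item If there is no such window and $h\ge w+1$, then the existence of a completion can be decided in polynomial time.
\item If there is no such window and $h\le w$, then there are no holes. Let $\bar u$ be the word of labels of the occupied sites with the letter $\slot$. A completion exists if and only if $V$ accepts $\hd^px\bar y$ for some $y\in\{0,1\}^\ell$ with prefix $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label $s_{h+1},\dots,s_{j-1}$ as in the previous proof, and give $s_j,\dots,s_N$ the label $\top$. None of the latter sites is initial. Rule (T4) does not apply to the window ending at $s_j$, because of the hole. In every later window the fourth site has the label $\top$, so $f$ takes the value $\top$. Rule (T5) holds as well.

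(b) Rule (T4) determines the labels of $s_{h+1},\dots,s_N$ one after another. We compute them and test (T5).

(c) A hole $s_i$ would satisfy $i<w$. It would then lie in the window ending at $s_{i+w+1}$, which exists since $N\geq2w+2$ by Lemma~\ref{lem:room}. As $i+w+1>h$, this is excluded.

By (T3), the possible labellings of $s_1,\dots,s_{w+1}$ are exactly the words $\lend\,\hd^px\bar y\,\square^b\,\rend$ where $y\in\{0,1\}^\ell$ has the prefix $u$. For each of them, (T4) determines all remaining labels. They follow the trace of $V$ until its first accepting letter, and they equal $\top$ from that position on. By Lemma~\ref{lem:room}, the label of $s_N$ is $\top$ exactly when $V$ accepts.
\end{proof}

\subsection{Correctness}

It remains to show that the covered permutations we need exist.

\begin{lemma}[Encoding an instance]\label{lem:encode}
Suppose that $K$ halts in polynomial time on the inputs $\hd^px\slot^\ell$. Given $x$, a unary number $\ell$, and a binary word $u$ with $|u|\le\ell$, we can construct in polynomial time a covered $\tau\in\Av(\cF)$ that falls under Lemma~\ref{lem:completion}(c) with these $x$, $\ell$, and $u$.
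\end{lemma}

\begin{proof}
Choose $b$ of polynomial size so that the start word $\lend\,\hd^px\slot^\ell\square^b\,\rend$ contains all cells that $K$ visits. Let $g_1\cdots g_N$ be the trace up to its first halting letter. For $i=1,\dots,N$, list the following entries from left to right:
\begin{center}
a left bracket, the right entry of link $i-1$, a $g_i$-entry, $\jout_i$, $\jin_i$,\\
$c$ ticks, the left entry of link $i$, a right bracket.
\end{center}
Links $0$ and $N$ are omitted. Make the bracket band and the link band direct sums of copies of $21$. Make the tick band and all letter bands increasing. Within the jump band, give $\jin_i$ the height $i$ and $\jout_i$ the height $i+w+\frac12$. This band is a union of two increasing sequences.

The sites are exactly the $N$ listed groups, and exactly the consecutive sites are linked. Moreover, $\jout_i$ is above $\jin_j$ if and only if $j\le i+w$. So (S5) holds, and the windows are those of Lemma~\ref{lem:structure}(iii). The other shape rules hold by construction. Every gap is inside a site, between consecutive sites, to the left of the $\lend$-entry, or to the right of the final site. Hence every gap is covered.

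Finally, put $h=1+p+|x|+|u|$, so that $h\le w$. Insert increasing top entries into the first $h$ sites, in the gaps given by Lemma~\ref{lem:structure}(iv), so that the labels spell $\lend\,\hd^px\bar u$. The top rules hold, and there are no holes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $V$ and $K$ from Lemma~\ref{lem:universal}. The bands, the frame $F$, and the set $\cF_0$ depend only on these two machines. Put
\[
 B_0=B_F\cup\{\widehat\varphi:\varphi\in\cF_0\}.
\]
Given $R$ and its polynomial $q$, choose $p$ as in Lemma~\ref{lem:universal}. Put $\gamma_i=\widehat{\varphi_i}$ and $B=B_0\cup\{\gamma_1,\gamma_2\}$. Lemma~\ref{lem:frame} applies to $B$.

We first reduce $\Pref(R)$ to $\ExtendMax_B$. Given $(x,u)$, put $\ell=q(|x|)$ and answer No if $|u|>\ell$. Otherwise construct $\tau$ by Lemma~\ref{lem:encode} and output $(\widehat\tau,N-h)$. By Lemmas~\ref{lem:frame}, \ref{lem:depth}, and~\ref{lem:completion}(c), this is a Yes-instance exactly when $(x,u)\in\Pref(R)$.

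For the other direction, let $(\rho,k)$ be any instance of $\ExtendMax_B$. If $\rho\notin\Av(B)$, answer No. If $\rho$ avoids $F$, answer Yes. Otherwise $\rho=\widehat\tau$ with $\tau\in\Av(\cF)$. Sites, links, and zones can be found in polynomial time, since each is witnessed by a bounded number of entries. If $\tau$ is not covered, answer Yes, by Lemma~\ref{lem:viable}. If it is covered, compute $N$, $h$, $w$, $x$, and $\ell$. Lemma~\ref{lem:depth} gives the answer unless $k=N-h\ge1$, and in that case we must decide whether a completion exists. Cases (a) and (b) of Lemma~\ref{lem:completion} are decided directly. In case (c), answer No if $\ell\ne q(|x|)$, and otherwise output $(x,u)$.
\end{proof}

\section{Intermediate complexity and undecidability}

Let $R_{\mathrm{sat}}$ consist of the pairs $(x,y)$ with $|y|=|x|$ such that $x$ encodes a Boolean formula and $y$ begins with a satisfying assignment. Its prefix problem is NP-complete.

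We use Ladner's theorem in the form given by its proof~\cite[Theorem~1]{Ladner}. \emph{Let $L$ be a decidable language that is not in $\mathrm P$. Then there is a set $Z\subseteq\mathbb N$, for which membership of $n$ is decidable in time polynomial in $n$, such that $L_Z=\{z\in L:|z|\in Z\}$ is not in $\mathrm P$ and $L$ is not Turing reducible to $L_Z$.}

\begin{proof}[Proof of Corollary~\ref{cor:nodich}]
Encode a pair $(x,u)$ with $|u|\le|x|$ by the word $x\,u\,1\,0^{|x|-|u|}$. Its length $2|x|+1$ does not depend on $u$. Let $L$ be $\Pref(R_{\mathrm{sat}})$ in this encoding, and take $Z$ from Ladner's theorem. Then $L_Z$ is the prefix problem of the witness relation
\[
 \{(x,y)\in R_{\mathrm{sat}}:2|x|+1\in Z\}.
\]
Theorem~\ref{thm:main}(1) gives a finite set $B$ for which $\ExtendMax_B$ is equivalent to $L_Z$.

For graph isomorphism, let the witness be the permutation matrix of an isomorphism, written row by row and padded with zeros. A prefix fixes the images of some vertices and restricts the image of the next one. After trying all images of that vertex, we are left with isomorphism tests for vertex-coloured graphs, which reduce to graph isomorphism~\cite{KST}. The empty prefix gives the converse reduction.

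For factorization, let the witness be the sorted and padded list of prime factors. It is unique and can be checked in polynomial time~\cite{AKS}. So deciding its prefixes is Turing equivalent to computing it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Take $V$, $K$, and $p$ from Lemma~\ref{lem:universal} for $R_{\mathrm{sat}}$. Let $K_W$ first run $W$ on the empty input, using a second track of the tape. If $W$ halts, then $K_W$ continues as $K$. The triple $(V,K_W,p)$ is admissible. From it we can compute the set $\cF$ of Section~\ref{sec:construction}, a marker, and the set $B$ of Lemma~\ref{lem:frame}.

If $W$ does not halt, then no member of $\Av(\cF)$ is covered, by Lemma~\ref{lem:structure}(ii). By Lemmas~\ref{lem:viable} and~\ref{lem:frame}, every member of $\Av(B)$ is viable. So there are no pockets, and $\ExtendMax_B$ is in P.

If $W$ halts, then $K_W$ runs in polynomial time. The proof of Theorem~\ref{thm:main}(1) shows that $\ExtendMax_B$ is equivalent to $\Pref(R_{\mathrm{sat}})$. Now apply Lemma~\ref{lem:encode} with $x$ and $u$ empty. The resulting permutation $\widehat\tau$ is mortal, has length polynomial in $\ell$, and has at least $2^\ell$ extensions of depth $\ell$. It lies in a pocket whose root is not longer than $\widehat\tau$. Letting $\ell$ grow proves the claims about depth and size.
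\end{proof}

One cannot expect to replace prefix problems in Theorem~\ref{thm:main}(1) by arbitrary problems in NP. Suppose that $L$ is many-one equivalent to $\ExtendMax_B$. An extension for the image of $x$ is then a witness for $x\in L$, and it can be found one insertion at a time with an oracle for $L$. So search reduces to decision for $L$. Bellare and Goldwasser~\cite{BG} proved that some language in NP lacks this property, unless deterministic and nondeterministic double-exponential time coincide.

\section{NP-completeness for three patterns}

We now prove Theorem~\ref{thm:three}. The idea is to store the constraints in the starting permutation, so that a single pattern can enforce all of them.

\subsection{The source problem}

Let $\vc(G)$ be the size of a smallest vertex cover of a graph $G$. If the vertices are numbered, two edges $uv$ and $u'v'$ are \emph{nested} when $u<u'<v'<v$.

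\begin{lemma}\label{lem:vc}
Vertex cover is NP-hard for graphs on $\{1,\dots,n\}$ without four pairwise nested edges.
\end{lemma}

\begin{proof}
We reduce from vertex cover in arbitrary graphs~\cite{Karp}. Let $H$ have $m\ge2$ edges, numbered $0,\dots,m-1$, and put $r=\lceil\log_2m\rceil$. We build $G$ in levels. Level $0$ lists the vertices of $H$. Each of the levels $1,\dots,r+1$ lists the $2m$ half-edges of $H$. On level $1$ they are sorted by their vertices. Level $i+2$ arises from level $i+1$ by a stable partition according to bit $i$ of the edge number, where bit $0$ is least significant. On the last level, the two halves of each edge are therefore adjacent.

Join each vertex of $H$ to its half-edges on level $1$. Join the copies of a half-edge on consecutive levels, and join the two halves of each edge on the last level. Each edge of $H$ has now been subdivided $2(r+1)$ times. Subdividing an edge twice raises the vertex cover number by one, so $\vc(G)=\vc(H)+(r+1)m$.

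Number the vertices level by level. Edges between different pairs of consecutive levels are not nested. The edges between two given levels form at most two order-preserving families, so at most two of them are pairwise nested. Edges within the last level join consecutive vertices, so no two of them are nested. Hence at most three edges are pairwise nested.
\end{proof}

\subsection{The patterns and the starting permutation}

By Lemma~\ref{lem:markers}, choose five distinct markers $A,Q,Q',S,S'$ for $D=12$, all of the same length. Let $B=\{\beta_L,\beta_M,\beta_R\}$, where
\[
 \beta_L=321[1,1,A],\qquad
 \beta_M=46137825[Q,1,Q',S,1,1,S',A],\qquad
 \beta_R=213[1,A,1].
\]
In $\beta_M$, one entry stands between $Q$ and $Q'$, and two entries stand between $S$ and $S'$. These three entries increase and lie above $A$. In value, the markers are ordered as $Q'<S'<S<Q<A$.

Let $G$ be a graph as in Lemma~\ref{lem:vc}. We describe positions by real coordinates. For $0\le i\le2n$ and $1\le v\le n$, define the intervals
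\[
\begin{aligned}
 U_i&=(i-0.6,\ i+0.6), & I_0&=(-3,\,-1),\\
 J_v&=(2v-1.7,\ 2v+0.7), & I_v&=(2v-1.7,\ 2v-0.3).
\end{aligned}
\]
The intervals $I_0,\dots,I_n$ are disjoint. Moreover, $U_{2v-1}\subset I_v$ and $U_{2v-1}\cup U_{2v}\subset J_v$. Let $\cT_0$ be the list $U_0,\dots,U_{2n}$. For $u\ge1$, let $\cT_u$ list the intervals $J_v$ for the neighbours $v>u$ of $u$, in increasing order of $v$. Every interval in $\cT_u$ lies to the right of $I_u$.

The permutation $\rho_G$ consists of the following blocks and entries.
\begin{itemize}
\item For $0\le u\le n$, a copy $Q_u$ of $Q$ at the left end of $I_u$ and a copy $Q'_u$ of $Q'$ at its right end.
\item For $0\le u\le n$ and $T\in\cT_u$, a copy $S_{u,T}$ of $S$ at the left end of $T$ and a copy $S'_{u,T}$ of $S'$ at its right end.
\item Copies $A_1$ and $A_2$ of $A$ at the coordinates $2n+0.5$ and $2n+1$.
\item Single entries $e_1$ and $e_2$ at the coordinates $-2$ and $0$.
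\end{itemize}
We stack them from bottom to top as follows. For $u=0,\dots,n$ in turn, we take $Q'_u$, then $S'_{u,T}$ followed by $S_{u,T}$ for each $T$ in the order of $\cT_u$, and then $Q_u$. Above these come $A_1,A_2,e_1,e_2$, in this order. Copies with the same coordinate stand side by side in increasing order.

Call an insertion of new maxima into $\rho_G$ \emph{orderly} if the new entries increase from left to right and all lie between $e_2$ and the last entry of $A_1$.

\subsection{Correctness and consequences}

\begin{lemma}[Upper bound]\label{lem:upper}
Every extension of $\rho_G$ in $\Av(B)$ arises from an orderly insertion. An orderly insertion whose result avoids $\beta_M$ has at most $2n-\vc(G)$ new entries.
\end{lemma}

\begin{proof}
A new entry to the right of $A_1$ forms $\beta_R$ with $e_2$ and $A_1$. So all new entries lie to the left of $A_2$. An inversion among the new entries and $e_2$ would then form $\beta_L$ with $A_2$. This proves the first claim.

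Now consider an orderly insertion whose result avoids $\beta_M$. Say that an entry is \emph{in} $U_i$ if it lies strictly between $S_{0,U_i}$ and $S'_{0,U_i}$. Consecutive intervals $U_i$ overlap, $e_2$ is in $U_0$, and $A_1$ is in $U_{2n}$. So every new entry is in some $U_i$. Among $e_2$ and the new entries, no two are in the same $U_i$, since they would form $\beta_M$ with $Q_0$, $e_1$, $Q'_0$, $S_{0,U_i}$, $S'_{0,U_i}$, and $A_2$. We can therefore assign distinct indices $i\in\{1,\dots,2n\}$ to the new entries, so that each entry is in its interval $U_i$.

Let $C$ be the set of vertices $v$ for which $2v-1$ or $2v$ is not assigned. There are at most $2n-|C|$ new entries. Suppose that an edge $uv$ with $u<v$ has no end in $C$. Then one new entry lies between $Q_u$ and $Q'_u$, and two new entries lie between $S_{u,J_v}$ and $S'_{u,J_v}$. With these four copies and $A_2$, they form $\beta_M$. Hence $C$ is a vertex cover.
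\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
The permutation $\rho_G$ has an extension in $\Av(B)$ of depth $2n-\vc(G)$.
\end{lemma}

\begin{proof}
Let $C$ be a smallest vertex cover. Insert increasing new maxima at the coordinates $2v$ for all $v$, and $2v-1$ for all $v\notin C$. Call the result $\sigma$. Call $e_1$, $e_2$, and the new entries \emph{high}. They form an increasing sequence.

All marker copies are blocks of $\sigma$. Contract them to single entries. Each of the following six families is then increasing: the $Q_u$, the $Q'_u$, the $S_{0,T}$, the $S'_{0,T}$, the two copies of $A$, and the high entries. Two copies $S_{u,J_v}$ with $u\ge1$ form an inversion only if their edges are nested. So these copies have no decreasing subsequence of length four, and the same holds for the copies $S'_{u,J_v}$. The contracted permutation thus has $\LDS\le6+3+3=12$. By Lemma~\ref{lem:isolation}, every occurrence of a marker in $\sigma$ is one of its placed copies.

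Every entry above and to the left of a copy of $A$ is high. Since the high entries increase, $\sigma$ avoids $\beta_L$. Since no high entry lies to the right of a copy of $A$, it avoids $\beta_R$.

Suppose that $\beta_M$ occurs. Its three single entries are high. Let $Q_u$ and $Q'_{u'}$ be the copies of $Q$ and $Q'$ that it uses. Their values give $u\ge u'$ and their positions give $u\le u'$, so $u=u'$. The copies of $S$ and $S'$ lie between them in value, so they are $S_{u,T}$ and $S'_{u,T'}$ for some $T,T'\in\cT_u$. Since $S_{u,T}$ is the higher one, $T'$ does not come after $T$ in $\cT_u$. So the right end of $T'$ is not to the right of that of $T$. Consequently, $I_u$ contains a high entry and $T$ contains two.

Each $U_i$ contains only one integer, so $u\neq0$. Hence $T=J_v$ for an edge $uv$. The only integer in $I_u$ is $2u-1$, and the only integers in $J_v$ are $2v-1$ and $2v$. So neither $u$ nor $v$ is in $C$, a contradiction.
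\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we have $\rho_G\in\Av(B)$ and $d_B(\rho_G)=2n-\vc(G)$. The permutation $\rho_G$ can be built in polynomial time. So $\ExtendMax_B$ is NP-hard by Lemma~\ref{lem:vc}, and it belongs to NP.

In Hanika's problem, the first order gives the values and the second gives the positions. Given $G$ and $k$, take the entries of $\rho_G$ and new elements $z_1,\dots,z_k$. Let the first relation be the value order of $\rho_G$ followed by $z_1,\dots,z_k$. Let the second consist of the position order of $\rho_G$ and the chain that runs from $e_2$ through $z_1,\dots,z_k$ to the last entry of $A_1$. The linear orders extending these relations describe exactly the orderly insertions of $k$ entries. By the two lemmas, one of them avoids $\beta_M$ if and only if $k\le2n-\vc(G)$. Thus $\FPCSP(\{\beta_M\})$ is NP-hard. It is in NP because the two orders can be guessed.
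\end{proof}

\section{Conclusion and Open Problems}

Up to Turing equivalence, the insert-maximum extension problems of finitely based permutation classes are exactly the prefix problems of NP. If $\mathrm P\neq\mathrm{NP}$, they admit neither a dichotomy nor a decidable criterion for tractability, and NP-completeness first appears with three patterns. These results concern extension from a supplied permutation. They give no lower bound for listing a class from the empty permutation.

Our intermediate problems need a bounded but very large number of patterns. We do not know whether three patterns suffice for them. We also do not know whether $\FPCSP(B)$ admits a dichotomy. The proof of Theorem~\ref{thm:main} does not apply there, because an instance can leave the order of the lower entries open. A first step would be to determine the single patterns $\beta$ for which $\FPCSP(\{\beta\})$ is NP-complete.

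\end{document}
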